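\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\tU{\tilde U}
\def\tk{\tilde\kappa}

\title{A Short Proof of the Long Time Behavior of the 1d Schr\"odinger Equation for Photoemission by an Oscillating Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $i\partial_t\psi=-\frac12\partial_x^2\psi+\Theta(x)(U-Ex\cos\omega t)\psi$ models the emission of electrons from a flat metal surface. Costin, Costin, Jauslin and Lebowitz showed that localized states decay and that an incoming beam settles into a time-periodic state. We give a short, self-contained proof. We glue together a free wave and a Volkov wave driven by one compactly supported source, which solves a weakly singular Volterra equation. Floquet bound states and threshold resonances are then excluded at once, by Gronwall's inequality and Jensen's formula. The argument covers all parameter values, including the resonant ones previously left aside. For compactly supported $H^2$ data it gives the decay rate that those authors conjectured.
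\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Physical setting}

In the Sommerfeld model a metal fills the half-line $x<0$, and its electrons are held there by a potential step of height $U>0$. Fowler and Nordheim \cite{FN} computed the current that a constant field draws from such a metal. For a field of amplitude $E\in\RR$ and frequency $\omega>0$ the wave function obeys
\begin{equation}\label{schr}
i\partial_t\psi=H_t\psi,\qquad H_t=-\tfrac12\partial_x^2+\Theta(x)(U-Ex\cos\omega t),\qquad \psi(\cdot,0)=f,
\end{equation}
with $\Theta$ the Heaviside function. Before the field is switched on, a beam of momentum $0<k<\sqrt{2U}$ is totally reflected. Its state is
\begin{equation}\label{init}
\phi_0(x)=\begin{cases}e^{ikx}+R_0e^{-ikx},&x\le0,\\ (1+R_0)e^{-\sqrt{2U-k^2}\,x},&x>0,\end{cases}
\qquad R_0=\frac{ik+\sqrt{2U-k^2}}{ik-\sqrt{2U-k^2}}.
\end{equation}
Faisal, Kami\'nski and Saczuk \cite{FKS} computed the emitted current on the assumption that $e^{ik^2t/2}\psi$ is periodic in time. The question is whether the evolution actually leads to such a state.

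\subsection{Mathematical setting}

Costin, Costin, Jauslin and Lebowitz answered this question in \cite{CCJL}, following their numerical study \cite{CCJL0}. We know of no other proof. They derive an integral equation for $\psi(0,t)$ and take its generating function over the periods. They then compute the transformed kernel term by term with Lerch transcendents, and appeal to the uniqueness of transseries to exclude poles.

We keep the generating function and the analytic Fredholm theorem, but we use a different integral equation and a different argument against poles. No result of \cite{CCJL} is assumed.

Several other ideas are borrowed. Vainberg \cite{Va} treated time-periodic wave equations by a parametrix and a transform over the periods. Subtracting two Green functions to cancel their leading singularity is classical in transmission problems, as is the companion problem with the two media exchanged \cite{Mu,KR}. For short-range time-periodic potentials, the link between $t^{-3/2}$ decay and the absence of bound states and threshold resonances appears in \cite{GJY,CCL}, and our flux argument is that of \cite{CCL}. Costin, Lebowitz and Stucchio \cite{CLS} excluded bound states in a dipole model by continuation in $e^{-i\omega t}$ and the Phragm\'en--Lindel\"of principle; \cite{CCJL} also continues in this variable. Our contribution is the gluing formula of \S\ref{S:glue} for this model and the comparison of growth rates in \S\ref{S:absence}.

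\section{Main Results}

Let
$$\Sigma=\{f\in H^1(\RR):xf\in L^2(\RR)\},\qquad \cD=\Sigma\cap H^2(\RR).$$
A \emph{solution} of \eqref{schr} is a distributional solution $\psi\in C([0,\infty);L^2_{\rm loc})$ whose norm in $L^2+L^\infty$ is locally bounded in $t$.

\begin{Theorem}\label{T:wp}
(a) Each $H_t$ is essentially self-adjoint on $C_0^\infty(\RR)$, hence on $\cD$.

(b) Equation \eqref{schr} has at most one solution. For $f\in L^2$ the solution exists and is given by a unitary propagator.

(c) If $f\in\cD$, then $\psi\in C(\RR;\cD)\cap C^1(\RR;L^2)$.
\end{Theorem}

\begin{Theorem}[Long Time Behavior]\label{T:decay}
Let $A\subset\RR$ be compact.

(i) If $f\in\Sigma$, then $\psi$ is bounded on $\RR\times[0,\infty)$, and
$$\sup_{x\in A}|\psi(x,t)|=O(t^{-1/2})\qquad(t\to\infty).$$
In particular $\int_A|\psi|^2dx=O(t^{-1})$.

(ii) If $f\in H^2$ has compact support, then $\sup_{x\in A}|\psi(x,t)|=O(t^{-3/2})$.
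\end{Theorem}

\begin{Theorem}[Wave Initial Condition]\label{T:wave}
Let $f\in\phi_0+\Sigma$. Then \eqref{schr} has a unique solution, and it is bounded on $\RR\times[0,\infty)$. There is a function $\phi$, of period $2\pi/\omega$ in $t$, such that for every compact $A$
$$\sup_{x\in A}\big|\psi(x,t)-e^{-ik^2t/2}\phi(x,t)\big|=O(t^{-1/2})\qquad(t\to\infty).$$
\end{Theorem}

\begin{Remark}
Theorems \ref{T:decay}(i) and \ref{T:wave} contain Theorems 3 and 4 of \cite{CCJL}, where the rate is stated for a dense set of data. The proof of Theorem 4 there assumes that neither $U+\frac{E^2}{4\omega^2}$ nor $U+\frac{E^2}{4\omega^2}-\frac{k^2}2$ is a multiple of $\omega$. We need no such assumption. Theorem \ref{T:decay}(ii) gives $\int_A|\psi|^2dx=O(t^{-3})$ on a dense set, as conjectured in a footnote there.
\end{Remark}

\begin{Remark}
Theorem \ref{T:wp} corresponds to Theorems 1 and 2 of \cite{CCJL}, with two clarifications. First, the domain there allows $f'$ to jump at $0$. Such $f$ lie in $\Sigma$, so Theorems \ref{T:wp}(b) and \ref{T:decay}(i) cover them. They must be left out of (a) and (c), because $H_tf$ then contains a delta function. Second, time derivatives are taken in $L^2$. Pointwise differentiability fails on $\cD$ already for the free equation: take $f=e^{-ix^2/2}(1+x^2)^{-3/2}$ at $(x,t)=(0,1)$.
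\end{Remark}

\begin{Remark}\label{R:FKS}
We also show that $e^{-ik^2t/2}\phi$ is the only solution of this form that consists of the incoming wave $e^{ikx}$ and of outgoing waves, in the sense of \S\ref{S:out}. This is the radiation condition behind \cite{FKS}. On the vacuum side we use the expansion in outgoing waves only for large $x$.
\end{Remark}

\subsection{Outline of the Mathematical Approach}

The free equation and the equation with the field on the whole line are both explicitly solvable. In \S\ref{S:glue} we drive them by the same source and interpolate between the two solutions. Their kernels agree to leading order at equal times, so the error is a compact Volterra operator. The generating function of this operator is continued across the unit circle by one Gaussian integral (\S\ref{S:DLT}).

A pole of the inverse would produce a purely outgoing solution. As a function of $w=e^{-it}$, such a solution grows at most like $e^{C|w|}$ because of its form in the metal. Because of its form in the vacuum, it decays like $e^{-c|w|^2}$ in two sectors. Jensen's formula does not allow both (\S\ref{S:absence}). It follows that the local response to a source decays like $t^{-3/2}$ (\S\ref{S:solve}). This rate is integrable, and Theorems \ref{T:decay} and \ref{T:wave} follow by summing over the periods. Theorem \ref{T:wp} is proved in \S\ref{S:wp}.

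Rescaling $t$ by $\omega$ and $x$ by $\sqrt\omega$, we assume from now on that $\omega=1$.

\section{Reduction of \eqref{schr} to a Volterra equation}\label{S:glue}

Put $V=U-Ex\cos t$ and
$$L_-=i\partial_t+\tfrac12\partial_x^2,\qquad L_+=L_--V,\qquad L=L_--\Theta V,$$
so that \eqref{schr} reads $L\psi=0$. With $\tU=U+E^2/4$, the Volkov transformation \cite{Wo} is
$$(\cW v)(x,t)=e^{i\beta(x,t)}v(x+E\cos t,t),\qquad \beta=Ex\sin t+\tfrac{E^2}8\sin2t-\tU t.$$
Differentiation gives $L_+\cW=\cW L_-$. Let $K(x,\tau)=(2\pi i\tau)^{-1/2}e^{ix^2/2\tau}$. The propagators $\cU_\pm(t,s)$ of $L_\pm$ then have the kernels
\begin{equation}\label{kernels}
\begin{aligned}
K_-&=K(x-y,t-s),\\
K_+&=e^{i\beta(x,t)-i\beta(y,s)}K(x-y+E\cos t-E\cos s,\,t-s).
\end{aligned}
\end{equation}
Both are unchanged when $t$ and $s$ are shifted by $2\pi$.

Fix a compact interval $I\supset[0,1]$. A \emph{source} is an element of $L^\infty_{\rm loc}([0,\infty);L^2(I))$, extended by zero to $x\notin I$. For a source $\rho$ let
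$$G\rho=(G_+\rho,G_-\rho),\qquad G_\pm\rho(t)=-i\int_0^t\cU_\pm(t,s)\rho(s)\,ds.$$
Then $L_\pm G_\pm\rho=\rho$, and for all $x\in\RR$
\begin{equation}\label{crude}
|G_\pm\rho(x,t)|\le C\int_0^t(t-s)^{-1/2}\|\rho(s)\|_2\,ds.
\end{equation}

Choose a smooth $\chi:\RR\to[0,1]$ with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$. For a pair $u=(u_+,u_-)$ define
\begin{align*}
Ju&=\chi u_++(1-\chi)u_-,\\
Bu&=\chi'\partial_x(u_+-u_-)+\tfrac12\chi''(u_+-u_-)-(\Theta-\chi)Vu_-.
\end{align*}
Note that $Bu$ vanishes for $x\notin[0,1]$. By the Leibniz rule,
\begin{equation}\label{glue}
L_+u_+=L_-u_-=\rho\quad\Longrightarrow\quad L(Ju)=\rho+Bu.
\end{equation}
Consequently, if $L_\pm u^0_\pm=0$ and
\begin{equation}\label{volterra}
(1+BG)\rho=h,\qquad h=g-Bu^0,
\end{equation}
then $\psi=J(u^0+G\rho)$ solves $L\psi=g$ and equals $Ju^0$ at $t=0$.

We solve \eqref{volterra} one period at a time. Let $X=L^\infty((0,2\pi);L^2(I))$. Let $Y$ be the Banach space of pairs $u$ such that $u_+$, $u_-$ and $\partial_x(u_+-u_-)$ belong to the H\"older space $C^{1/4}(I\times[0,2\pi])$. By the Arzel\`a--Ascoli theorem, $B:Y\to X$ is compact. Write $\rho^{(j)}(t)=\rho(t+2\pi j)$ for $0\le t\le2\pi$. Then
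$$(G\rho)^{(j)}=\sum_{l=0}^jG^{(j-l)}\rho^{(l)},$$
where $G^{(j)}$ has the kernels $-iK_\pm(x,t+2\pi j;y,s)$, set to zero for $t+2\pi j\le s$.

\begin{Lemma}\label{L:kernel}
The operators $G^{(j)}:X\to Y$ are uniformly bounded, and $1+BG^{(0)}$ is invertible on $X$. Hence $(1+BG)\rho=h$ has a unique solution for every source $h$.
\end{Lemma}

\begin{proof}
For $j\ge2$ the kernels are smooth, with derivatives bounded uniformly in $j$. For $j=0,1$ put $\tau=t-s$ and write $K_+=K_-e^{iS}$, where
$$S=\beta(x,t)-\beta(y,s)+E(x-y)\frac{\cos t-\cos s}{\tau}+\frac{E^2(\cos t-\cos s)^2}{2\tau}.$$
The function $S$ is smooth and vanishes at $\tau=0$. Therefore
$$\partial_x(K_+-K_-)=K_-\Big(i(x-y)\frac{e^{iS}-1}{\tau}+i(\partial_xS)e^{iS}\Big)$$
is $K_-$ times a smooth function. So for $x,y\in I$ and $0<\tau\le4\pi$, each of the three kernels $K_+$, $K_-$, $\partial_x(K_+-K_-)$ is $O(\tau^{-1/2})$, and its first derivatives in $x$ and $t$ are $O(\tau^{-5/2})$.

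Move $(x,t)$ by at most $\delta\le1$, and split the $s$-integral at $\tau=2\sqrt\delta$. The three integrals of $\rho$ against these kernels change by at most
$$C\|\rho\|_X\Big(\int_0^{3\sqrt\delta}\tau^{-1/2}d\tau+\delta\int_{\sqrt\delta}^\infty\tau^{-5/2}d\tau\Big)\le C\delta^{1/4}\|\rho\|_X.$$
This proves boundedness. The same kernel bounds give
$$\|BG^{(0)}\rho(t)\|_2\le C\int_0^t(t-s)^{-1/2}\|\rho(s)\|_2\,ds.$$
Thus $BG^{(0)}$ is a contraction in the norm $\sup_te^{-\nu t}\|\rho(t)\|_2$ for large $\nu$.
\end{proof}

\section{Proof of Theorem \ref{T:wp}}\label{S:wp}

A locally bounded real potential that is bounded below by $-C(1+x^2)$ gives an essentially self-adjoint operator on $C_0^\infty$ \cite[\S X.5]{RS}. This proves (a).

We next use Kato's theorem \cite{Ka}, in the form explained in \cite{SG}. Suppose that the self-adjoint operators $H(t)$ have a common domain $D$, and that $H(t)\varphi$ is $C^1$ in $t$ for each $\varphi\in D$. Then they generate a strongly continuous unitary propagator, and data in $D$ give solutions that are $C^1$ in the Hilbert space and continuous in $D$.

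Let $\gamma(x)=x\chi(x)$. The substitution $\psi=e^{iE\gamma\sin t}\varphi$ turns \eqref{schr} into $i\partial_t\varphi=H(t)\varphi$, with
$$H(t)=\tfrac12(-i\partial_x+E\gamma'\sin t)^2+U\Theta+E(\gamma-x\Theta)\cos t.$$
Since $\gamma'$, $\gamma''$ and $\gamma-x\Theta$ are bounded, Kato's theorem applies with $D=H^2$. This gives the unitary propagator.

Let $f\in\cD$ and $x_N=N\tanh(x/N)$. The commutators $[x_N,H(t)]:H^1\to L^2$ are uniformly bounded and converge strongly as $N\to\infty$. Duhamel's formula for $x_N\varphi$ therefore gives $x\varphi\in C(\RR;L^2)$. Returning to $\psi$, we get (c).

For uniqueness, let $\psi$ be a solution with $f=0$. Let $\psi_1$ be the solution from (c) that takes a prescribed value in $C_0^\infty$ at time $t_1$. Take $\eta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and test the equation for $\psi$ against $\eta(x/N)\psi_1$. For large $N$,
$$|\langle\psi(t_1),\psi_1(t_1)\rangle|\le\frac CN\int_0^{t_1}\|\psi(t)\|_{L^2(-2N,2N)}\|\psi_1(t)\|_{H^1}\,dt=O(N^{-1/2}).$$
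Hence $\psi(t_1)=0$. \qed

\section{Long time behavior: proof of Theorems \ref{T:decay} and \ref{T:wave}}

\subsection{The generating function and its analytic structure}\label{S:DLT}

For $|z|<1$ let $G(z)=\sum_{j\ge0}z^jG^{(j)}:X\to Y$. We call $1$ and $e^{2\pi i\tU}$ the \emph{thresholds}; they may coincide.

\begin{Lemma}\label{L:cont}
$G(z)$ extends holomorphically to the plane cut along the rays $z_0[1,\infty)$, where $z_0$ is a threshold. Near a threshold put $z=z_0e^{-\pi\zeta^2}$, $\Re\zeta>0$. Then $G(z)=P/\zeta+G_1(\zeta)$, where $P$ has finite rank and $G_1$ is holomorphic at $\zeta=0$.
\end{Lemma}

\begin{proof}
Only the terms with $j\ge2$ matter. Let $c=e^{i\pi/4}$. For $\tau>0$ we have $K(x,\tau)=\frac1{2\pi c}\int_\RR e^{-p^2\tau/2+cpx}dp$. Hence, for $|\tau|\le2\pi$,
$$\sum_{j\ge2}z^jK(x,\tau+2\pi j)=\frac{z^2}{2\pi c}\int_\RR\frac{M(p)\,dp}{1-ze^{-\pi p^2}},\qquad M(p)=e^{-p^2(\tau+4\pi)/2+cpx}.$$
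The right side is smooth in $(x,\tau)$ and holomorphic in $z\notin[1,\infty)$.

For $z=e^{-\pi\zeta^2}$ with $\zeta$ small, move the contour to $\Im p=\frac12$. The new integral is holomorphic at $\zeta=0$. The only pole crossed is $p=i\zeta$, and it adds $M(i\zeta)/\zeta$ to the integral. Since $M(0)=1$, the singular part is $1/\zeta$ times a constant kernel, which has rank one.

This treats $K_-$. By \eqref{kernels}, the same computation with $ze^{-2\pi i\tU}$ in place of $z$ treats $K_+$.
\end{proof}

\subsection{Outgoing waves}\label{S:out}

Let $\Im\sigma\ge0$. A function $v$ on $\RR^2$ has \emph{quasienergy} $\sigma$ if $e^{i\sigma t}v$ is $2\pi$-periodic in $t$. We then write
$$v=\sum_{n\in\mathbb Z}v_n(x)e^{-i(\sigma+n)t},\qquad\kappa_n=\sqrt{-2(\sigma+n)},\qquad \Re\kappa_n\ge0\ge\Im\kappa_n.$$
We call $v$ \emph{outgoing at $\pm\infty$} if, for some $a$, we have $v_n'=\mp\kappa_nv_n$ for all $n$ and all $\pm x\ge a$. The function $\cW^{-1}v$ has quasienergy $\sigma-\tU$, and we denote its exponents by $\tk_n$.

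Let $h\in L^2_{\rm loc}(\RR^2)$ have quasienergy $\sigma$ and vanish for large $|x|$. A continuous $v$ of quasienergy $\sigma$ is \emph{radiated by $h$} if, for all $n$,
\begin{equation}\label{rad}
\begin{aligned}
\kappa_nv_n(x)&=-\int e^{-\kappa_n|x-y|}h_n(y)\,dy,\\
v_n'(x)&=\int\operatorname{sgn}(x-y)\,e^{-\kappa_n|x-y|}h_n(y)\,dy.
\end{aligned}
\end{equation}
These relations make sense also when $\kappa_n=0$. They imply that $L_-v=h$ and that $v$ is outgoing at both ends. They also give $|v_n'|\le\|h_n\|_1$, so $\partial_xv\in L^2_{\rm loc}$. A pair $u$ is \emph{radiated by $\rho$} if $u_-$ is radiated by $\rho$ and $\cW^{-1}u_+$ is radiated by $\cW^{-1}\rho$.

Put $z=e^{2\pi i\sigma}$, and extend functions of $t\in[0,2\pi]$ to all $t$ with quasienergy $\sigma$. For $|z|<1$ and $\rho\in X$, the components of $G(z)\rho$ are
$$-i\int_{-\infty}^t\cU_\pm(t,s)\rho(s)\,ds.$$
They are defined for all $x$ and are continuous in $t$ with values in $L^2(\RR)$. When $\Re\kappa_n>0$, the only $L^2$ solution of $v_n''-\kappa_n^2v_n=2h_n$ is given by \eqref{rad}. Therefore
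\begin{equation}\label{inside}
G(z)\rho\ \text{ is radiated by }\rho\qquad(0<|z|<1).
\end{equation}

\subsection{Absence of outgoing solutions}\label{S:absence}

\begin{Proposition}\label{P:absence}
Let $\theta:\RR\to[0,1]$ be measurable, with $\theta=0$ for $x\le-1$ and $\theta=1$ for $x\ge1$. Let $u$ be a continuous function of quasienergy $\sigma$, $\Im\sigma\ge0$, with $\partial_xu\in L^2_{\rm loc}$ and $L_-u=\theta Vu$. If $u$ is outgoing at $-\infty$ and $v=\cW^{-1}u$ is outgoing at $+\infty$, then $u=0$.
\end{Proposition}

\begin{proof}
Fix $a\ge2+|E|$ that serves for both outgoing conditions.

\medskip\noindent{\bf Step 1: flux.}
Mollifying $u$ shows that $\partial_t|u|^2+\partial_x\Im(\bar u\,\partial_xu)=0$. Let $\eta_\pm$ be smooth monotone cutoffs, equal to $1$ for $\pm x\le a$ and to $0$ near $\pm\infty$. Test the identity over one period against $e^{-2t\Im\sigma}\eta$, where $\eta=\eta_-(x)\eta_+(x+E\cos t)$.

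We have $\Im(\bar u\,\partial_xu)=E\sin t\,|v|^2+\Im(\bar v\,\partial_xv)$, with $v$ evaluated at $x+E\cos t$. The first term cancels the contribution of $\partial_t\eta$. Parseval's identity and the outgoing conditions now give
$$\frac{\Im\sigma}{\pi}\int_0^{2\pi}\!\!\int\eta\,|e^{i\sigma t}u|^2dx\,dt=\sum_n\Im\kappa_n\int|\eta_-'||u_n|^2dx+\sum_n\Im\tk_n\int|\eta_+'||v_n|^2dx.$$
The left side is nonnegative and every term on the right is nonpositive, so all of them vanish.

If $\Im\sigma>0$, then $u=0$, since $a$ can be taken arbitrarily large. Otherwise we may assume $-1<\sigma\le0$, and we obtain
\begin{equation}\label{closed}
u_n=0\ \text{ on }x\le-a\ \text{ if }n\ge1,\qquad v_n=0\ \text{ on }x\ge a\ \text{ if }n>\tU-\sigma.
\end{equation}

\medskip\noindent{\bf Step 2: propagation in $x$.}
The modes satisfy
\begin{equation}\label{modes}
u_n''-\kappa_n^2u_n=\theta\,\big(2Uu_n-Ex(u_{n-1}+u_{n+1})\big).
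\end{equation}
We claim that for any $x_0,x$ there is a $C$ such that, for all $n$ and all $r\ge1$,
\begin{equation}\label{side}
|u_n(x)|\le Cr^{-n}e^{C(r+\sqrt{|n|})}N_0,\qquad N_0=\sup_lr^l\big(|u_l(x_0)|+|u_l'(x_0)|\big).
\end{equation}
For $y$ between $x_0$ and $x$, and an integer $m$, let
$$N(y)=\sup_nr^{\min(n,m)}e^{-|\kappa_n||y-x_0|}|u_n(y)|.$$
This is bounded because $u$ is continuous. Solve \eqref{modes} from $x_0$ by variation of constants, and use
$$|\cosh\kappa s|\le e^{|\kappa s|},\qquad|\kappa^{-1}\sinh\kappa s|\le|s|e^{|\kappa s|},\qquad\big||\kappa_{n+1}|-|\kappa_n|\big|\le\sqrt2.$$
The weights of neighboring modes differ by a factor of at most $Cr$, so
$$N(y)\le CN_0+Cr\Big|\int_{x_0}^yN\Big|,$$
with $C$ independent of $m$ and $r$. Gronwall's inequality and the choice $m=n$ give \eqref{side}.

Take $x_0=-a-1$. By \eqref{closed}, only $l\le0$ contribute to $N_0$. For these $l$,
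$$|u_l(x_0)|+|u_l'(x_0)|=(1+\kappa_l)e^{-\kappa_l}|u_l(-a)|\le C,$$
so $N_0\le C$ for all $r\ge1$. Now fix $x\ge a+|E|+1$. Use \eqref{side} with $r=2|w|$ for $n>0$, and $|u_n(x)|\le C$ for $n\le0$. This yields
\begin{equation}\label{growth}
\sum_n|u_n(x)w^n|\le Ce^{C|w|}\qquad(|w|\ge2).
\end{equation}

\medskip\noindent{\bf Step 3: Jensen's formula.}
Suppose $E\ne0$. By \eqref{closed}, $u=\cW v$ satisfies $e^{i\sigma t}u(x,t)=F(e^{-it})$, where
\begin{multline*}
F(w)=\exp\Big(\tfrac{Ex}2(w^{-1}-w)+\tfrac{E^2}{16}(w^{-2}-w^2)\Big)\\
\times\sum_{n\le\tU-\sigma}v_n(a)\,w^n\exp\Big(-\tk_n\big(x-a+\tfrac E2(w+w^{-1})\big)\Big).
\end{multline*}
Here the $v_n(a)$ are bounded and $\tk_n=\sqrt{2(\tU-\sigma-n)}\ge0$. The series converges locally uniformly on $|w|\ge1$. Near the unit circle this is because the factor multiplying $\tk_n$ has real part at least $\frac12$. Elsewhere it is because $w^n$ decays geometrically as $n\to-\infty$. Hence $F$ is holomorphic in $|w|>1$, its Laurent coefficients are the $u_n(x)$, and $|F|$ obeys the bound \eqref{growth}.

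For $|w|=r\ge2$, the $n$th term of the series is at most $Cr^ne^{Cr\sqrt{1+|n|}}$, and
$$Cr\sqrt{1+|n|}\le\frac{1+|n|}2\log r+\frac{C^2r^2}{2\log r}.$$
Summing over $n\le\tU-\sigma$ gives
$$\log|F(w)|\le-\tfrac{E^2}{16}\Re(w^2)+O(r^2/\log r).$$
We use this bound where $\Re(w^2)>0$, and \eqref{growth} on the rest of the circle. The result is
$$\frac1{2\pi}\int_0^{2\pi}\log|F(re^{i\alpha})|\,d\alpha\le-\frac{E^2r^2}{16\pi}+O(r^2/\log r).$$
If $F\not\equiv0$, Jensen's formula shows that the left side is a finite convex function of $\log r$. It is then at least $-C\log r$ for large $r$, a contradiction. So $u(x,\cdot)=0$ for every $x\ge a+|E|+1$. Applying \eqref{side} with a large $x_0$, for which $N_0=0$, gives $u=0$.

Finally, if $E=0$, the equations \eqref{modes} decouple and $v_n=u_n$. For $n\ge1$, \eqref{closed} gives $u_n=0$. For $n\le0$, integration by parts gives
$$\int_{-a}^a\big(|u_n'|^2+(\kappa_n^2+2\theta U)|u_n|^2\big)dx=-\tk_n|u_n(a)|^2-\kappa_n|u_n(-a)|^2\le0.$$
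Since $U>0$, again $u_n=0$.
\end{proof}

\begin{Lemma}\label{L:pair}
If a pair $u$ is radiated by $\rho$ and $\rho+Bu=0$, then $u=0$.
\end{Lemma}

\begin{proof}
By \eqref{glue}, $Ju$ satisfies the hypotheses of Proposition \ref{P:absence} with $\theta=\Theta$. So $Ju=0$. With $d=u_+-u_-$, this means $u_+=(1-\chi)d$ and $u_-=-\chi d$. Since $L_+u_+=L_-u_-$,
$$L_-d=Vu_+=(1-\chi)Vd.$$
Moreover $d=u_+$ for $x\le0$ and $d=-u_-$ for $x\ge1$. Thus $d(-x,t)$ satisfies the hypotheses of Proposition \ref{P:absence} with $-E$ in place of $E$ and $\theta(x)=1-\chi(-x)$. Hence $d=0$, and so $u=0$.
\end{proof}

\subsection{Solving the transformed equation}\label{S:solve}

By Lemma \ref{L:kernel}, for small $z$ we can expand
$$\Gamma(z)=(1+BG(z))^{-1}=\sum_{j\ge0}z^j\Gamma^{(j)},\qquad\Lambda(z)=G(z)\Gamma(z)=\sum_{j\ge0}z^j\Lambda^{(j)}.$$
Comparing coefficients, the solution of $(1+BG)\rho=h$ satisfies
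\begin{equation}\label{conv}
\rho^{(j)}=\sum_{l=0}^j\Gamma^{(l)}h^{(j-l)},\qquad(G\rho)^{(j)}=\sum_{l=0}^j\Lambda^{(l)}h^{(j-l)}.
\end{equation}

\begin{Proposition}\label{P:key}
For every $I$,
\begin{equation}\label{key}
\|\Gamma^{(j)}\|_{X\to X}+\|\Lambda^{(j)}\|_{X\to Y}\le C(1+j)^{-3/2}.
\end{equation}
If $|z|=1$ and $h\in X$, then $\Lambda(z)h$ is radiated by $\Gamma(z)h$, and $\Gamma(z)h+B\Lambda(z)h=h$.
\end{Proposition}

\begin{proof}
We use the analytic Fredholm theorem \cite{St}. If $T$ is a holomorphic family of compact operators on a Banach space, defined on a connected open set, and $1+T$ is invertible at one point, then $(1+T)^{-1}$ is meromorphic. Thus $\Gamma$ is meromorphic in the cut plane of Lemma \ref{L:cont}.

At a threshold, let $\Pi$ be a projection onto the finite-dimensional range of $BP$. Then $(1-\Pi+\zeta\Pi)(1+BG)$ is the identity plus a compact family holomorphic at $\zeta=0$. So $\Gamma$ and $\Lambda$ are meromorphic in $\zeta$ there.

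We show that there are no poles in the closed unit disk. Let $0<|z_0|\le1$, $z=z_0e^{-\pi\zeta^2}$ and $h\in X$. Put $\rho(\zeta)=\Gamma(z)h$ and $u(\zeta)=G(z)\rho(\zeta)$. Lemma \ref{L:cont} holds on every interval $I'\supset I$. So $u$ is meromorphic on each $I'$, and the order of its pole exceeds that of $\rho$ by at most one. Let $m\ge0$ be the least integer such that $\zeta^mu$ is holomorphic at $0$ on every $I'$. Then $\zeta^m\rho=\zeta^mh-B\zeta^mu$ is holomorphic too. Call their values at zero $u^*$ and $\rho^*$.

By \eqref{inside}, $\zeta^mu$ is radiated by $\zeta^m\rho$ for small $\zeta>0$. The exponents depend continuously on $\sigma$ in the closed upper half-plane, so the relations \eqref{rad} persist as $\zeta\downarrow0$. Hence $u^*$ is radiated by $\rho^*$. If $m\ge1$, then $u^*\ne0$ and $\rho^*+Bu^*=0$, contrary to Lemma \ref{L:pair}. So $m=0$.

Since $h$ was arbitrary, $\Gamma$ and $\Lambda$ have no poles for $|z|\le1$. For some $\epsilon>0$ they are therefore holomorphic in the disk $|z|<1+2\epsilon$, cut radially outward from the thresholds. Near each threshold they are holomorphic in $\zeta$, so their jumps across the cut at $z=z_0(1+s)$ are $O(\sqrt s)$. Deform the contour in Cauchy's formula to the circle $|z|=1+\epsilon$ and the two sides of the cuts. This bounds the $j$th coefficients by
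$$C(1+\epsilon)^{-j}+C\int_0^\epsilon\sqrt s\,(1+s)^{-j-1}ds\le C(1+j)^{-3/2}.$$
In particular, the series converge on $|z|=1$ to the boundary values of $\Gamma$ and $\Lambda$. The last assertion is then the case $m=0$ above.
\end{proof}

\subsection{End of proof of Theorem \ref{T:decay}}

Take $I\supset A$.

(i) Let $u^0_\pm=\cU_\pm(t,0)f$. Then
\begin{equation}\label{free}
\|u^0_\pm(t)\|_{L^\infty(\RR)}+\|\partial_xu^0_\pm(t)\|_{L^2(I)}\le C(1+t)^{-1/2}.
\end{equation}
For $u^0_-$ and $t\le1$, this follows from conservation of the $H^1$ norm. For $t\ge1$ it follows from $f\in L^1$ and the identity
$$\partial_xu^0_-=\frac it\big(xu^0_--\cU_-(t,0)(xf)\big).$$
The transformation $\cW$ carries the estimate over to $u^0_+$.

Solve \eqref{volterra} with $g=0$. By uniqueness, $\psi=J(u^0+G\rho)$. From \eqref{conv}, \eqref{key} and \eqref{free},
$$\|\rho^{(j)}\|_X+\|(G\rho)^{(j)}\|_Y\le C\sum_{l=0}^j(1+l)^{-3/2}(1+j-l)^{-1/2}\le C(1+j)^{-1/2}.$$
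This gives the decay on $I$. Boundedness on $\RR\times[0,\infty)$ follows from \eqref{free} and \eqref{crude}, because $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$.

(ii) Let $I$ also contain the support of $f$, and take $\eta\in C_0^\infty(\RR)$ with $\eta(0)=1$. Then $\psi=\eta(t)f+JG\rho$, where $\rho$ solves \eqref{volterra} with $u^0=0$ and $g=-L(\eta f)$. Only finitely many $g^{(j)}$ are nonzero, so \eqref{conv} and \eqref{key} give the rate $t^{-3/2}$. \qed

\subsection{End of proof of Theorem \ref{T:wave}}

Let $b=e^{-ik^2t/2}(e^{ikx}+R_0e^{-ikx})$ and $u^0=(0,b)$. Then $f-Ju^0|_{t=0}\in\Sigma$. By linearity and Theorem \ref{T:decay}(i), it suffices to study
$$\psi=J(u^0+G\rho),\qquad(1+BG)\rho=h=-Bu^0.$$
Uniqueness is part of Theorem \ref{T:wp}(b).

\medskip\noindent{\bf Convergence.}
The function $h$ has quasienergy $\sigma=k^2/2$, so $h^{(j)}=z^{-j}h^{(0)}$ with $z=e^{2\pi i\sigma}$. Let $\rho^\infty=\Gamma(z)h^{(0)}$ and $u^\infty=\Lambda(z)h^{(0)}$, both extended with quasienergy $\sigma$. By \eqref{conv} and \eqref{key},
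\begin{equation}\label{tail}
\|(\rho-\rho^\infty)^{(j)}\|_X+\|(G\rho-u^\infty)^{(j)}\|_Y\le C\sum_{l>j}(1+l)^{-3/2}\le C(1+j)^{-1/2}.
\end{equation}
Since $I$ is arbitrary, this is the stated convergence, with $e^{-ik^2t/2}\phi=J(u^0+u^\infty)$.

By Proposition \ref{P:key} and \eqref{glue}, this limit solves the Schr\"odinger equation and is outgoing apart from the wave $e^{ikx-ik^2t/2}$. By Proposition \ref{P:absence}, it is the only such continuous solution with $x$-derivative in $L^2_{\rm loc}$. This proves Remark \ref{R:FKS}.

\medskip\noindent{\bf Boundedness.}
By \eqref{crude} and \eqref{tail}, $G_\pm(\rho-\rho^\infty)$ is bounded. Since $G_+=\cW G_-\cW^{-1}$, it remains to bound $G_-q$ for $q=\rho^\infty$ and for $q=\cW^{-1}\rho^\infty$. In either case $q$ has a real quasienergy, which we again call $\sigma$, and it radiates some function $v$.

The function $\rho^\infty=-B(u^0+u^\infty)$ is $C^{1/4}$ on $[0,1]\times[0,2\pi]$ and vanishes for $x\notin[0,1]$. Hence in either case
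$$\|q(\cdot,\cdot+\delta)-q\|_{L^2(\RR\times[0,2\pi])}\le C\delta^{1/4}.$$
We argue as in Bernstein's theorem on Fourier series. Parseval's identity with $\delta=1/N$ gives $\sum_{N\le|\sigma+n|<2N}\|q_n\|_2^2\le CN^{-1/2}$. The Cauchy--Schwarz inequality on dyadic blocks then gives
\begin{equation}\label{bern}
\sum_{\kappa_n\ne0}\|q_n\|_1/|\kappa_n|<\infty.
\end{equation}

By uniqueness for the free equation,
$$G_-\big(e^{-i(\sigma+n)t}q_n\big)=e^{-i(\sigma+n)t}v_n-\cU_-(t,0)v_n.$$
To bound the right side, note that
$$\|\cU_-(t,0)(e^{ipx}\varphi)\|_\infty\le C(\|\varphi\|_\infty+\operatorname{Var}\varphi)\qquad(t\ge0,\ p\in\RR).$$
Indeed, Galilean invariance reduces this to $p=0$. A function of bounded variation is a constant plus a superposition of steps, and a step evolves into a bounded Fresnel integral.

Each $\kappa_n$ is nonnegative or purely imaginary. So $e^{-\kappa_n|x|}$ is a sum of at most two functions $e^{ipx}\varphi$ with $\|\varphi\|_\infty+\operatorname{Var}\varphi\le3$. By \eqref{rad},
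$$\sup_{t\ge0}\|\cU_-(t,0)v_n\|_\infty\le C\|q_n\|_1/|\kappa_n|\qquad(\kappa_n\ne0).$$
At most one $\kappa_n$ vanishes. For that mode $v_n'$ is bounded and compactly supported, so $v_n$ itself has bounded variation. The Fourier series of $q$ converges in $L^2$ on each period, so we may sum over $n$, and \eqref{bern} shows that $G_-q$ is bounded on $\RR\times[0,\infty)$. \qed

\end{document}
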